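\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\CB}{\mathcal B}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CT}{\mathcal T}
\newcommand{\CO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title[The period space of supersingular Enriques surfaces]{Affineness and components of the period space of marked supersingular Enriques surfaces}
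\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every characteristic $p\geq3$, we show that the period space of marked Enriques surfaces with supersingular K3 cover of Artin invariant at most $\sigma$ is affine of pure dimension $\sigma-1$, and that it is geometrically connected for $2\leq\sigma\leq5$. We give a closed formula for the number of its irreducible components. We also show that the moduli stack of these marked surfaces is a scheme exactly when $p\leq5$.
\end{abstract}
\maketitle

\section*{Introduction}

Complex Enriques surfaces are classified by the periods of their K3 covers \cite{Na}. The period space is connected, and it is quasi-affine by a theorem of Borcherds \cite{Bo}, for which Pappas gave a second proof \cite{Pa}.

In characteristic $p\geq3$, Ogus' crystalline periods \cite{Og1,Og2} allow a similar classification when the K3 cover is supersingular. We then call the Enriques surface \emph{supersingular}, and its \emph{Artin invariant} is that of the cover. Jang described the free involutions of supersingular K3 surfaces and showed that they exist only if this invariant is at most $5$ \cite{Ja}.

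Behrens \cite{Be1} glued quotients of open subsets of Ogus' period spaces into a period space for marked supersingular Enriques surfaces of Artin invariant at most $\sigma$. His main theorem states that the marked moduli functor is represented by a scheme with an \'etale surjection onto this period space, and that the latter is separated, of finite type and AF (finite subsets have affine neighbourhoods). He left quasi-projectivity open and suspected that the space is not equidimensional. He described its irreducible and connected components through sets of lattice embeddings of undetermined size. Related embeddings were enumerated by computer in some cases with $p\leq17$ \cite{Be2}.

We settle these questions for all $p\geq3$ and all $\sigma$. Put $\Gamma=U\oplus E_8(-1)$, $\Gamma'=\Gamma\oplus\Z/2\Z$ and $\chi=(-1)^{(p-1)/2}$.

\begin{definition*}
Let $\fE$ be the stack over $\F_p$ of families of Enriques surfaces $\CY\to S$ with a \emph{marking}, that is, an isomorphism $\gamma\colon\underline{\Gamma'}\to\Pic_{\CY/S}$ respecting intersection forms. Let $\fE_\sigma\subset\fE$ be the reduced closed substack of supersingular surfaces of Artin invariant at most $\sigma$.
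\end{definition*}

\begin{theorem*}[Theorems \ref{affine}, \ref{count}, \ref{scheme} and \ref{connected}]
Let $p\geq3$ and $1\leq\sigma\leq5$. There is an \'etale surjective period map $\pi\colon\fE_\sigma\to\fQ_\sigma$ to a separated Deligne--Mumford stack of finite type over $\F_p$. Let $Q_\sigma$ be the coarse space of $\fQ_\sigma$.
\begin{enumerate}
\item $Q_\sigma$ is an affine scheme of pure dimension $\sigma-1$.
\item If $\sigma\geq2$, then $Q_\sigma$ is geometrically connected, and $\fE_\sigma$ has exactly two geometric connected components, exchanged by $\gamma\mapsto-\gamma$.
\item The number $\nu_\sigma$ of geometric irreducible components of $Q_\sigma$ is given by the closed formula \eqref{nu}. For instance,
\begin{multline*}
\nu_1=2^{10}\cdot527\,\bigl(p^{10}-5p^9+15p^8-35p^7+70p^6-127p^5+(210-10\chi)p^4\\
-365p^3+(497-84\chi)p^2-732p+575-10\chi\bigr).
\end{multline*}
\item $\fE_\sigma$ is a scheme if and only if $p\leq5$. For $p\geq7$ the nontrivial stabilizers have order $2$ and occur only in Artin invariant $1$, and the complement of these points is a scheme.
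\end{enumerate}
\end{theorem*}

By (2), any isometry between the Picard groups of two supersingular Enriques surfaces that respects the positive cones arises from deforming one into the other through supersingular Enriques surfaces.

\begin{remark*}
The use of stacks corrects the representability statement of \cite{Be1}. The functor there has the same geometric points as $\fE_\sigma$, but it includes a line bundle $\mathcal L$ and a trivialization $\mu$ of $\mathcal L^{2}$ defining the K3 cover. On a constant surface over $k(t)$, the data $\mu$ and $t\mu$ are not isomorphic, and they become isomorphic over $k(\sqrt t)$. So that functor is not a sheaf. Part (4) says when a fine moduli scheme exists once this datum is dropped. Behrens' period space uses only the marking of $\Num$. It is a finite image of the schemes $M_L^\circ$ below, so our proof of affineness applies to it too.
\end{remark*}

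The proof uses a definite version of Allcock's odd period lattice \cite{Al}. Each component of $Q_\sigma$ is the image of an Ogus variety from which the divisors attached to vectors of norm $1$ have been removed. A theta series identity shows that these vectors form a weighted tight set of a finite quadric, in the sense of \cite{BDI}, and it gives their exact number. The first fact yields affineness, and it plays the role of Borcherds' automorphic form. A related use of Fourier eigenfunctions for special divisors appears in \cite{LZ}. The second fact yields connectedness. As in \cite{HP}, the Ogus varieties meet according to a Bruhat--Tits building. The removed divisors are among the loci along which they meet, so we must show that the building stays connected after their removal. Finally, the count rests on the mass formula \cite{CS2}. For masses of superspecial points on orthogonal Shimura varieties see \cite{Wa}, and for masses of lattices without short vectors see \cite{Ki}.

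We do not treat characteristic $2$, and we do not count components of the unmarked moduli space.

\section{Prerequisites and notation}

Throughout, $k$ is an algebraically closed field of characteristic $p\geq3$, and $[n]=(p^n-1)/(p-1)$. The \emph{norm} of a vector $v$ is $v^2$, and $s_v$ is the reflection in $v$. For a $p$-elementary lattice $L$ we write $V_L=L^\vee/L$, with the form $p(x,y)\bmod p$.

\subsection{The Enriques lattice modulo 2}\label{mod2}
Let $\Pi$ be the isometry group of $\Gamma'/2\Gamma'$ with the quadratic form $x^2/2\bmod2$. Then
\[
\Pi=\Hom(\Gamma,\F_2)\rtimes O^+_{10}(\F_2),\qquad |\Pi|=2^{31}\cdot3^5\cdot5^2\cdot7\cdot527 .
\]
The Weyl group of $\Gamma$ has diagram $T_{2,3,7}$ and surjects onto $O^+_{10}(\F_2)$ \cite[Chapter II]{CD}. The latter acts irreducibly on $\Gamma/2\Gamma$ and transitively on its $496$ nonsingular vectors. If $w$ is the torsion class and $v$ is nonsingular, the product of the transvections in $v$ and $v+w$ is $x\mapsto x+(x,v)w$. Hence $\Pi$ is generated by transvections, and $\Aut(\Gamma')\to\Pi$ is onto.

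\subsection{Finite quadratic spaces}\label{finite}
A nondegenerate quadratic space $V$ of dimension $2n$ over $\F_p$ is \emph{non-neutral} if its Witt index is $n-1$, and \emph{neutral} otherwise. Maximal totally isotropic subspaces are called \emph{generators}. A non-neutral space has $(p^n+1)[n-1]$ isotropic lines and $\prod_{i=2}^n(p^i+1)$ generators. A nondegenerate hyperplane contains the fraction $(p+1)/(p^n+1)$ of the generators.

For $n\geq3$, the orthogonality graph on the isotropic lines has second largest eigenvalue $p^{n-2}-1$ \cite[\S2.2]{BV}. The graph on the generators, in which adjacent ones meet in codimension $1$, has second largest eigenvalue $p^2[n-2]-1$ \cite[Theorem 9.4.3]{BCN}.

\subsection{Characteristic subspaces and marked K3 surfaces}\label{ogus}
Let $V$ be non-neutral of dimension $2\sigma$, and let $\varphi$ be the Frobenius of $V\otimes k$. A Lagrangian $G\subset V\otimes k$ is \emph{characteristic} if $\dim(G+\varphi G)=\sigma+1$, and \emph{strictly characteristic} if moreover $G\cap V=0$. Characteristic subspaces form a smooth projective $\F_p$-scheme $M_V$ of dimension $\sigma-1$ \cite[\S4]{Og1}. Over $k$ it has two components, one in each family of Lagrangians. We call them \emph{orientations}. An isometry of $V$ exchanges them if and only if its determinant is $-1$. For an isotropic line $\ell\subset V$, the locus $Z_\ell=\{G\supset\ell\}$ is a divisor isomorphic to $M_{\ell^\perp/\ell}$.

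The N\'eron--Severi lattice of a supersingular K3 surface of Artin invariant $\sigma$ is even and $p$-elementary of signature $(1,21)$, with non-neutral discriminant space of dimension $2\sigma$. Let $N$ be such a lattice. We use Ogus' Torelli theorem \cite{Og2}, extended to $p=3$ in \cite[\S5.1]{BL}, in the following form. K3 surfaces with an isometric embedding $N\to\Pic$ have no nontrivial automorphisms and have a fine moduli space $S_N$. There is an \'etale period map $S_N\to M_{V_N}$. A surface with period $G$ has as N\'eron--Severi lattice the overlattice $N(G)$ defined by $G\cap V_N$. Through the ample cone, the points of $S_N$ over $G$ correspond bijectively to the chambers cut out of $\{x\in N\otimes\mathbb R: x^2>0\}$ by the $(-2)$-vectors of $N(G)$.

\section{Moduli stacks of marked Enriques surfaces}

A \emph{chamber} of $\Gamma$ is a component of $\{x\in\Gamma\otimes\mathbb R:x^2>0\}$ minus the hyperplanes orthogonal to $(-2)$-vectors. The ample cone of an Enriques surface is bounded by smooth rational curves, so it contains every chamber that it meets. Thus $\fE$ is covered by the open substacks $\fE^C$ on which $\gamma(C)$ is ample.

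Each $\fE^C$ is a smooth separated Deligne--Mumford stack of finite type. Indeed, $\Pic_{\CY/S}$ is locally constant \cite[Proposition 4.4]{Li}, so a vector of $C\cap\Gamma$ makes $\fE^C$ finite \'etale over a stack of polarized Enriques surfaces. That stack is of finite type, and it is separated by the Matsusaka--Mumford theorem. It is smooth and Deligne--Mumford because $H^0(T_Y)=H^2(T_Y)=0$.

Fix a chamber $C_0$ and a vector $h\in C_0\cap\Gamma$, and put $\fQ=\fE^{C_0}$. Alexeev and Engel use chambers in the same way for complex K3 surfaces \cite{AE}.

\begin{proposition}\label{flop}
There is a morphism $\pi\colon\fE\to\fQ$ that restricts to an isomorphism on every $\fE^C$. It sends a geometric point $(Y,\gamma)$ to $(Y,\pm g\gamma)$, where $g$ is a product of reflections in smooth rational curves on $Y$.
\end{proposition}

\begin{proof}
We use the elementary modifications of \cite[\S7]{BR}. Let $C$ and $C'$ be adjacent along $r^\perp$, with $r$ positive on $C$. Let $\CY\to S$ be the family on an \'etale chart of $\fE^C$. A general class in the common wall is nef on every fibre $Y$. So an effective divisor of numerical class $\gamma(r)$ is a single smooth rational curve $R$, and it is unique. The relative Hilbert scheme of these curves is therefore a closed subscheme $D\subset S$. It is locally defined by one equation, whose differential is $H^1(T_Y)\to H^1(N_{R/Y})\cong k$.

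This map is nonzero. Write $R_1+R_2$ for the preimage of $R$ in the K3 cover $X$. The $2$-form of $X$ identifies the map with the restriction from the anti-invariant part of $H^1(\Omega^1_X)$ to $H^1(\Omega^1_{R_1})$, and the class of $R_1-R_2$ restricts to $-2$.

Hence $D$ is a smooth divisor, and the universal curve over $D$ has normal bundle $\CO(-1)^{2}$ in $\CY$ along each $R$. Blow it up and contract the other ruling of the exceptional divisor \cite[\S6]{Ar}. This gives a family over $S$ with the same fibres, whose marking is $\gamma$ outside $D$ and $s_R\gamma$ on $D$. The construction commutes with \'etale base change. So it defines a morphism $\fE^C\to\fE^{C'}$ that is the identity on the dense open substack $\fE^C\cap\fE^{C'}$.

For two morphisms from a smooth stack to a separated Deligne--Mumford stack, an isomorphism over a dense open substack extends uniquely, since the Isom space is finite and unramified. Thus the morphisms above are isomorphisms, and their compositions do not depend on the chosen chain of chambers. They glue to $\pi$ on the part of $\fE$ belonging to the cone of $C_0$. On the other part we first replace $\gamma$ by $-\gamma$.
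\end{proof}

We put $\fQ_\sigma=\fQ\cap\fE_\sigma$ and let $Q_\sigma$ be its coarse space. Since $\pi$ does not change the underlying surface, it restricts to an \'etale surjection $\fE_\sigma\to\fQ_\sigma$, which is an isomorphism on each $\fE_\sigma^C=\fE_\sigma\cap\fE^C$.

\section{From marked Enriques surfaces to odd lattices}

\begin{definition}
A \emph{lattice of type $\sigma$} is an odd positive definite $p$-elementary lattice $L$ of rank $12$ with $V_L$ non-neutral of dimension $2\sigma$. A positive definite integral lattice is \emph{admissible} if it has no vector of norm $1$.
\end{definition}

Let $L$ have type $\sigma$. Its determinant is a square, and its oddity is $12+4\equiv0\bmod8$ by the oddity formula \cite[Chapter 15]{CS1}. Hence
\begin{equation}\label{two}
L\otimes\Z_2\cong\langle1,-1\rangle\oplus U^5 .
\end{equation}
Let $w\in L/2L$ be the class of the characteristic vectors. These have norm divisible by $8$. The space $w^\perp\subset L/2L$ of classes of even vectors carries the form $x^2/2\bmod2$. A \emph{marking} of $L$ is an isometry $\eta\colon\Gamma'/2\Gamma'\to w^\perp$. By \eqref{two} markings exist, and they form a torsor under $\Pi$. Every marking sends the torsion class to $w$.

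For a marked lattice define the overlattice
\[
N(L,\eta)=\bigl\{\tfrac12(x+y)\ :\ x\in\Gamma',\ y\in L,\ \eta(\bar x)=\bar y\bigr\}
\]
of $\Gamma(2)\oplus L(-2)$, where in the sum $x$ stands for its image in $\Gamma$. The index is $2^{11}$, and $\frac12(x+y)$ has the even norm $(x^2-y^2)/2$. So $N(L,\eta)$ is a lattice as in \S\ref{ogus}. It contains $\Gamma(2)$ primitively, and its discriminant space is $V_L$ up to scaling.

\begin{lemma}\label{roots}
The $(-2)$-vectors of $N(L,\eta)$ orthogonal to $h$ are the vectors of norm $1$ in $L$. The sublattice $L(-2)$ is spanned by the vectors of $\Gamma(2)^\perp$ of norm $2\bmod4$.
\end{lemma}

\begin{proof}
For such a $(-2)$-vector, $(x^2,y^2)$ is $(-4,0)$, $(-2,2)$ or $(0,4)$. In the first case $y=0$, so $x\in2\Gamma$, which is impossible. The second case contradicts $h\in C_0$. In the third case $x$ is torsion, so $\bar y\in\{0,w\}$. As $8\nmid y^2$, we get $y\in2L$.

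For the second claim, $\Gamma(2)^\perp$ consists of $L$ and the halves of the characteristic vectors. The latter have norm divisible by $4$ in $N(L,\eta)$, and $L$ is spanned by its odd vectors.
\end{proof}

\begin{proposition}\label{lattice}
Let $Y$ be an Enriques surface over $k$ whose K3 cover $f\colon X\to Y$ is supersingular of Artin invariant $\sigma$. There are an admissible lattice $L_Y$ of type $\sigma$ and an isometry $\Pic(Y)/2\cong w^\perp$, both functorial in $f$. A marking $\gamma$ of $Y$ thus induces a marking $\eta$ of $L_Y$, and $\NS(X)=N(L_Y,\eta)$.
\end{proposition}

\begin{proof}
Let $\CT$ be the kernel of the trace $f_*\Z_2\to\Z_2$, and put $H=H^2(Y,\CT(1))$. Since $H^1(Y,\Z_2)=0$, the group $H$ embeds in $H^2(X,\Z_2(1))=\NS(X)\otimes\Z_2$. It has finite index in the anti-invariant part, which has rank $12$. The pairing of $f_*\Z_2$ restricts to twice a perfect pairing on $\CT$. By Poincar\'e duality, the intersection form on $H$ is twice a unimodular form. Define $L_Y$ by $L_Y(-2)=H\cap\NS(X)$. It is positive definite and $p$-elementary, and its discriminant space is that of $\NS(X)$ up to scaling.

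Since $\CT/2\CT=\Z/2\Z$, we have an injection $L_Y/2L_Y\to H^2(Y,\mu_2)$ respecting the pairings. Both spaces have dimension $12$. Lifting $Y$ to characteristic zero and applying Wu's formula gives $x^2=x\cdot K_Y$ on $H^2(Y,\mu_2)$. The class $K_Y$ is nonzero in the $11$-dimensional subspace $\Pic(Y)/2$, and it is orthogonal to that subspace. So $L_Y$ is odd, $w=K_Y$ and $w^\perp=\Pic(Y)/2$.

The inclusions of $\Z_2$ and $\CT$ in $f_*\Z_2$ agree modulo $2$. So if $x\in\Pic(Y)$ and $y\in L_Y$ have the same class, then $\frac12(f^*x+y)\in\NS(X)$. Since $\NS(X)$ is even, the quadratic forms agree. We obtain $N(L_Y,\eta)\subset\NS(X)$, with equality because the discriminants agree. A vector of norm $1$ in $L_Y$ would be a $(-2)$-vector orthogonal to an ample class, so $L_Y$ is admissible.
\end{proof}

Let $G_Y\subset V_{L_Y}\otimes k$ be the strictly characteristic subspace of $X$. We call $(L_Y,\eta,G_Y)$ the \emph{period} of $(Y,\gamma)$.

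Let $R\subset Y$ be a smooth rational curve with preimage $R_1+R_2$. Then $y=R_1-R_2$ is the Gysin image of a generator of $H^0(R,\CT)$. So
\begin{equation}\label{nodal}
y\in L_Y,\qquad y^2=2,\qquad \bar y=[R]\in\Pic(Y)/2 .
\end{equation}
The reflection $s_y$ acts trivially on $V_{L_Y}$, and it identifies the periods of $(Y,\gamma)$ and $(Y,s_R\gamma)$. Thus $\pi$ preserves periods.

For $L$ of type $\sigma$ put $M_L=M_{V_L}$. For a totally isotropic $W\subset V_L$ let $L_W$ be the corresponding overlattice. It has type $\sigma-\dim W$ and inherits any marking of $L$. If $L$ is admissible, let $M_L^\circ\subset M_L$ be the complement of the divisors $Z_\ell$ for which $L_\ell$ is not admissible. It consists of those $G$ for which $L_{G\cap V_L}$ is admissible.

\begin{proposition}\label{torelli}
\begin{enumerate}
\item For every marked admissible lattice $(L,\eta)$ of type $\sigma$ there is a proper morphism $u\colon M_L^\circ\to\fQ_\sigma$. The period of $u(G)$ is $(L_W,\eta,G/W_k)$, where $W=G\cap V_L$.
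\item Periods give a bijection from the isomorphism classes in $\fQ_\sigma(k)$ to those of triples $(L,\eta,G)$, with $(L,\eta)$ marked admissible of type at most $\sigma$ and $G$ strictly characteristic. Moreover $\Aut(Y,\gamma)=\Aut(L,\eta,G)/\{\pm1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $N=N(L,\eta)$. By Lemma \ref{roots} and \S\ref{ogus}, the open subset of $S_N$ where $h$ is ample maps isomorphically onto $M_L^\circ$. The isometry $(1,-1)$ of $\Gamma(2)\oplus L(-2)$ preserves $N$, fixes $h$ and acts trivially on $M_L$. So it is induced by an involution of the universal K3 surface over $M_L^\circ$. This involution has no fixed points by \cite[proof of Theorem 4.1]{Ja}.

Let $\CY$ be the quotient. Its sheaf $\Num$ is identified with $\Gamma$. By Lemma \ref{roots} the lattice of the fibre at $G$ is $L_W$. The construction of Proposition \ref{lattice}, applied to higher direct images, identifies $\Pic/2$ with the constant sheaf $w^\perp$, and hence with $\Gamma'/2\Gamma'$ via $\eta$. The two identifications agree on $\Num/2$ by the definition of $N$. As $\Pic=\Num\times_{\Num/2}\Pic/2$, they define a marking of $\CY$. This gives $u$.

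For properness, take a family in $\fQ$ over a discrete valuation ring, together with a lift of its generic point to $M_L^\circ$. After extending the ring, the K3 cover extends. So does its $N$-marking, because line bundles extend in a smooth family. The class $h$ is ample on the special fibre. So the lift extends to $M_L^\circ$, and it induces the given family because $\fQ$ is separated.

(2) Surjectivity follows from (1). An isomorphism of periods extends by the identity of $\Gamma(2)$ to an isometry of N\'eron--Severi lattices preserving $h$ and $G$. This comes from a unique isomorphism of K3 covers, which commutes with the involutions. The induced isomorphism of Enriques surfaces respects the markings of $\Num$ and $\Pic/2$, hence of $\Pic$. Conversely, an isomorphism of marked Enriques surfaces has two lifts, and their actions on $L$ differ by $-1$.
\end{proof}

In particular, two supersingular Enriques surfaces are isomorphic if and only if their pairs $(L_Y,G_Y)$ are, because $\Aut(\Gamma')\to\Pi$ is onto.

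\section{Affineness of the period space}

Let $L$ have type $\sigma$ and put $V=V_L$. For a function $\phi$ on $V$ put $\hat\phi(y)=p^{-\sigma}\sum_{x\in V}\phi(x)e^{2\pi i(x,y)}$, where $(x,y)\in\frac1p\Z/\Z$.

\begin{lemma}\label{theta}
If $\phi$ vanishes on anisotropic vectors and $\hat\phi=-\phi$, then
\[
\sum_{v\in L^\vee,\ v^2=1}\phi(v)=-8\,\phi(0).
\]
\end{lemma}

\begin{proof}
Put $\Theta(\tau)=\sum_{v\in L^\vee}\phi(v)q^{v^2}$ with $q=e^{\pi i\tau}$. Only integral exponents occur, and Poisson summation gives $\Theta(-1/\tau)=\tau^6\Theta(\tau)$. So $\Theta$ is a modular form of weight $6$ for the theta group, whose cusps are $\infty$ and $1$.

Choose a characteristic vector $\tilde w\in pL$. Replacing $\tau$ by $\tau+1$ multiplies the term of $v$ by $e^{\pi i(v,\tilde w)}$. By Poisson summation again, the expansion at the cusp $1$ is a sum over $L^\vee+\tilde w/2$. This coset does not contain $0$, since $L$ is odd. Thus $\Theta$ vanishes at the cusp $1$.

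The theta group is conjugate to $\Gamma_0(2)$, which has no cusp form of weight $6$. Therefore, in terms of Jacobi's theta functions,
\[
\Theta=\phi(0)\,\vartheta_3^8(\vartheta_4^4-\vartheta_2^4)=\phi(0)(1-8q+\cdots).\qedhere
\]
\end{proof}

Now let $L$ be admissible and $\sigma\geq2$. For an isotropic line $\ell\subset V$, let $m(\ell)$ be the number of pairs $\pm v$ of vectors of norm $1$ in $L_\ell$.

\begin{proposition}\label{tight}
We have $\sum_\ell m(\ell)=4(p^{\sigma-1}-1)$. There are rational numbers $c_W$, indexed by the generators of $V$, with
\[
m(\ell)=\sum_{W\supset\ell}c_W\quad\text{for all }\ell,\qquad\sum_Wc_W=4(p-1).
\]
Moreover, $L$ has an admissible overlattice of type $\sigma-1$.
\end{proposition}

\begin{proof}
Let $\phi$ be $1$ on nonzero isotropic vectors, $1-p^{\sigma-1}$ at $0$, and $0$ elsewhere. The Gauss sums of $V$ equal $-p^\sigma$, which gives $\hat\phi=-\phi$. Lemma \ref{theta} yields the first formula. The last claim follows, since $4(p^{\sigma-1}-1)<(p^\sigma+1)[\sigma-1]$.

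For the existence of the $c_W$, let $\phi$ be a function on isotropic lines with sum zero on each generator. We must show that $\sum_\ell\phi(\ell)m(\ell)=0$. If $\sigma=2$, then $\phi=0$, so let $\sigma\geq3$. View $\phi$ as a function on nonzero isotropic vectors and extend it by zero. Summing over all generators gives $\sum_\ell\phi(\ell)=0$, so
\[
\hat\phi(y)=p^{1-\sigma}\sum_{\ell\perp y}\phi(\ell).
\]
This vanishes for $y=0$. It vanishes for anisotropic $y$ too, as one sees by summing over the generators in $y^\perp$. For isotropic $y\ne0$, summing over the generators through $y$ gives
\[
(p^{\sigma-1}+1)\phi(y)+\sum_{\ell\perp y,\ y\notin\ell}\phi(\ell)=0 .
\]
Hence $\hat\phi=-\phi$, and Lemma \ref{theta} applies with $\phi(0)=0$. Finally, each generator contains $[\sigma-1]$ lines, which gives the value of $\sum c_W$.
\end{proof}

\begin{lemma}\label{schubert}
There is an integer $e>0$ such that, for every generator $W\subset V$, the divisor $e\sum_{\ell\subset W}Z_\ell$ on $M_{L,k}$ belongs to the Pl\"ucker bundle $\det G^\vee$.
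\end{lemma}

\begin{proof}
There are two Lagrangians containing $W_k$, one in each family. On each component of $M_{L,k}$ choose the one, $G_0$, for which $\dim(G\cap G_0)$ is even. The determinant of $G\to G_0^\vee$ is a section of $\det G^\vee$. It vanishes exactly where $A=G\cap W_k$ is nonzero.

We claim that $A$ is defined over $\F_p$. Since $\dim(G\cap W_k^\perp)=\dim A+1$, there is $x\in G\cap W_k^\perp$ outside $W_k$. The plane $W^\perp/W$ is anisotropic over $\F_p$. So $x$ and $\varphi x$ span its two isotropic lines over $k$, and $(x,\varphi x)\neq0$. It follows that $G\cap\varphi G=G\cap(\varphi x)^\perp$, and this space contains $A$. Hence $A\subset\varphi G\cap W_k=\varphi A$, which proves the claim.

The zero set of the section is therefore $\bigcup_{\ell\subset W}Z_\ell$. The construction is $O(V)$-equivariant, and $O(V)$ is transitive on flags $\ell\subset W$. The reflection in an anisotropic vector of $W^\perp$ fixes such a flag and exchanges the two components of $Z_{\ell,k}$. So all multiplicities are equal.
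\end{proof}

\begin{theorem}\label{affine}
For $1\leq\sigma\leq5$, the space $Q_\sigma$ is an affine scheme of pure dimension $\sigma-1$. The irreducible components of $Q_{\sigma,k}$ correspond bijectively to the isomorphism classes of marked admissible lattices of type $\sigma$ with an orientation.
\end{theorem}

\begin{proof}
Let $L$ be admissible of type $\sigma$. If $\sigma=1$, then $M^\circ_L$ is finite. Otherwise, by Proposition \ref{tight} and Lemma \ref{schubert}, the effective divisor $\sum m(\ell)Z_\ell$ is $\Q$-linearly equivalent to $4(p-1)/e$ times the Pl\"ucker class. So it is ample, and its complement $M_L^\circ$ is affine.

If $L'$ has type at most $4$, then $L'/pL'^\vee$ has dimension at least $4$ and contains an isotropic line. The preimage of the orthogonal complement of this line is a sublattice whose type is larger by one. Sublattices of admissible lattices are admissible. By Proposition \ref{torelli}, the map $\coprod M_L^\circ\to Q_\sigma$ is therefore surjective, where the union is over the finitely many marked admissible lattices of type exactly $\sigma$. The map is proper, its source is affine and its target is separated, so it is finite. By Chevalley's theorem \cite[Theorem 8.1]{Ry}, $Q_\sigma$ is affine.

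The irreducible components of $Q_{\sigma,k}$ are the images of the components of the $M^\circ_{L,k}$, and they have dimension $\sigma-1$. The period of a general point of such an image recovers $L$, $\eta$ and the orientation.
\end{proof}

\section{Irreducible components and representability}

\begin{lemma}\label{signs}
The automorphisms of a marked lattice $(L,\eta)$ are the maps $(1,-1)$ attached to the orthogonal decompositions $L=L_1\oplus L_2$.
\end{lemma}

\begin{proof}
Let $g$ be trivial on $w^\perp$ and let $x\in L$ be odd. Then $gx-x$ is orthogonal to $w^\perp$ modulo $2$, so its class is $0$ or $w$. The second case would change $x^2$ modulo $4$. Thus $g\equiv1\bmod2$. Then $g^2\equiv1\bmod4$ has finite order, so $g^2=1$, and $(1\pm g)/2$ are integral projectors. The converse is clear.
\end{proof}

A positive definite $p$-elementary lattice $L$, odd or even, has \emph{class} $(n,s,\epsilon)$ if it has rank $n$ and $V_L$ has dimension $2s$. Here $\epsilon=+$ if $V_L$ is neutral, which includes $s=0$, and $\epsilon=-$ otherwise. The \emph{mass} of a set of isometry classes is $\sum1/|O(L)|$. Using Gaussian binomial coefficients, which vanish for $s>r$, put
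\[
\lambda^\epsilon_{2r+1,s}=\frac{p^s+\epsilon}2\binom rs_{p^2},\qquad
\lambda^\epsilon_{2r,s}=\frac{p^s+\epsilon}2\binom rs_{p^2}\frac{p^{r-s}+\epsilon\chi^r}{p^r+\chi^r}.
\]
Define constants $\beta_n^\epsilon$ by the following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccccccccc}
n&0,1&2&3&4&5&6&7&8&9&10&11&12\\\hline
\beta_n^+&1&1&1&1&1&1&1&\frac{137}{135}&\frac{17}{15}&\frac53&\frac{31}9&\frac{31}3\\
\beta_n^-&0&1&3&\frac{11}3&\frac53&1&\frac79&\frac79&1&\frac53&\frac{11}3&11
\end{array}
\]

\begin{lemma}\label{mass}
For $n\leq12$, the lattices of class $(n,s,\epsilon)$, with the even ones omitted if $n=12$, have mass $\beta_n^\epsilon\lambda^\epsilon_{n,s}/(2^nn!)$. For $0<n<12$, even lattices occur only for $(n,\epsilon)=(8,+)$ and $(4,-)$. They contribute $\frac2{135}$ to $\beta_8^+$ and $\frac23$ to $\beta_4^-$.
\end{lemma}

\begin{proof}
The case $n\leq1$ is trivial. For $n\geq2$ we compare local factors in the mass formula \cite{CS2}. The class and the parity determine the genus. At odd primes other than $p$ the lattice is isomorphic to $\Z^n$, since its determinant is a square. The factor at $p$ is that of $\Z^n$ multiplied by the prime-to-$p$ part of
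\[
\frac{|O(\Z^n/p\Z^n)|}{|O(V_L)|\,|O(L/pL^\vee)|},
\]
which is $\lambda_{n,s}^\epsilon$. When no such $p$-adic lattice exists, $\lambda_{n,s}^\epsilon=0$. At $2$ the lattice is unimodular of square determinant, with oddity $n$ for $\epsilon=+$ and $n+4$ for $\epsilon=-$. It can be even only if the oddity is $0\bmod8$. So the mass has the stated shape, with constants independent of $p$ and $s$.

For $\epsilon=+$ take $s=0$. The unimodular lattices of rank at most $12$ are $\Z^n$, $E_8\oplus\Z^{n-8}$ and $D_{12}^+$. They contribute $1$, $\frac2{135}\binom n8$ and $2$ to $\beta_n^+$.

For odd lattices, adding $4$ to the oddity changes only the sign of the $2$-adic species in \cite{CS2}. With $t=\lfloor(n-1)/2\rfloor$, this multiplies the constant by $(2^t-1)/(2^t+1)$ if $n\equiv0,\pm1\bmod8$, by its inverse if $n\equiv\pm3,4\bmod8$, and by $1$ otherwise. Finally, for $p=3$ the even genus of class $(4,1,-)$ consists of $A_2\oplus A_2$. It has mass $1/288$ and $\lambda^-_{4,1}=2$, which gives $\frac23$.
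\end{proof}

Every positive definite integral lattice is uniquely the sum of some $\Z^j$ and an admissible lattice, and $|O(\Z^j)|=2^jj!$. So if each lattice $L$ of rank $n$ is given the weight $(2x)^n/|O(L)|$, then passing to admissible lattices multiplies the generating series by $e^{-x}$.

\begin{theorem}\label{count}
For $1\leq\sigma\leq5$, the number of irreducible components of $Q_{\sigma,k}$ is
\begin{equation}\label{nu}
\nu_\sigma=\frac{2^{11}\cdot527}{11}\sum_{s+t=\sigma}\Biggl(\sum_{i+j+n=12}\frac{12!\,(-2)^j}{i!\,j!\,n!}\,\beta_i^+\beta_n^-\lambda^+_{i,s}\lambda^-_{n,t}-\frac{44}9\lambda^+_{8,s}\lambda^-_{4,t}\Biggr),
\end{equation}
where all indices are nonnegative integers.
\end{theorem}

\begin{proof}
An admissible lattice $L$ of type $\sigma$ carries $2|\Pi|$ pairs of a marking and an orientation. By Lemma \ref{signs} they all have the same stabilizer in $O(L)$. Its elements correspond to the ordered decompositions $L=L_1\oplus L_2$ with $\dim V_{L_i}$ even. Exactly one of the two spaces $V_{L_i}$ is non-neutral. By Theorem \ref{affine},
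\[
\nu_\sigma=4|\Pi|\sum_{(L_+,L_-)}\frac1{|O(L_+)|\,|O(L_-)|}.
\]
The sum is over pairs of admissible lattices of classes $(i,s,+)$ and $(12-i,t,-)$ with $s+t=\sigma$, not both even.

By Lemma \ref{mass}, we obtain $2^{12}\,12!$ times this sum from the coefficient of $x^{12}/12!$ in
\[
e^{-2x}\sum_{s+t=\sigma}\Bigl(\sum_i\beta_i^+\lambda^+_{i,s}\frac{x^i}{i!}\Bigr)\Bigl(\sum_n\beta_n^-\lambda^-_{n,t}\frac{x^n}{n!}\Bigr)
\]
by removing the pairs of even lattices. Those of ranks $(0,12)$ are already omitted. Those of ranks $(8,4)$ contribute $\binom{12}4\cdot\frac2{135}\cdot\frac23=\frac{44}9$ times $\lambda^+_{8,s}\lambda^-_{4,t}$. Finally $4|\Pi|/(2^{12}\,12!)=2^{11}\cdot527/11$.
\end{proof}

We make the case $\sigma=1$ explicit. The mass of the admissible lattices of type $1$ is
\begin{equation}\label{mu}
\mu=\frac1{2^{12}\,12!}\sum_{n=2}^{12}(-1)^n\binom{12}n\beta_n^-\lambda^-_{n,1}=\frac{F}{2^{23}\cdot3^5\cdot5^2\cdot7},
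\end{equation}
where
\begin{multline*}
F=p^{10}-5p^9+15p^8-35p^7+70p^6-127p^5+(210-10\chi)p^4\\
-365p^3+(495-84\chi)p^2-720p+561-6\chi .
\end{multline*}
The mass of the odd admissible lattices of class $(4,1,-)$ is
\begin{equation}\label{muprime}
\mu'=\frac{3\lambda^-_{4,1}-12\lambda^-_{3,1}+6\lambda^-_{2,1}}{384}=\frac{(p-1)(p-5)+2(1-\chi)}{256}.
\end{equation}
Here $L_+$ is $0$ or $E_8$. So $\nu_1=4|\Pi|(\mu+\mu'/|O(E_8)|)=2^{10}\cdot527\,(F+512\mu')$, which is the formula in the introduction.

\begin{theorem}\label{scheme}
A marked supersingular Enriques surface $(Y,\gamma)$ has a nontrivial automorphism if and only if $L_Y\cong E_8\oplus L_1$, with $L_1$ odd of class $(4,1,-)$. Its automorphism group then has order $2$. Such surfaces exist if and only if $p\geq7$, and their complement in $\fE_\sigma$ is a scheme.
\end{theorem}

\begin{proof}
By Proposition \ref{torelli} and Lemma \ref{signs}, a nontrivial automorphism comes from a nontrivial decomposition $L_Y=L_1\oplus L_2$ with $G_Y=G_1\oplus G_2$. Here $G_i$ is a Lagrangian of $V_{L_i}\otimes k$. Since $G_Y$ is characteristic, one summand, say $G_2$, is $\varphi$-stable. Strictness gives $G_2=0$. So $L_2$ is admissible and unimodular of rank at most $10$, that is, $L_2\cong E_8$. Then $L_1$ is odd of class $(4,s,-)$. If $s=2$, then $L_1\cong\Z^4(p)$, whose discriminant space is neutral. So $s=1$.

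Conversely, such a decomposition is unique, and $(1,-1)$ preserves $G_Y$. By \eqref{muprime}, an admissible $L_1$ of this kind exists exactly when $p\geq7$. Away from these points, each $\fE_\sigma^C$ has trivial stabilizers, so it is an open subscheme of $Q_\sigma$.
\end{proof}

These automorphisms are cohomologically trivial involutions, as classified over $\mathbb C$ by Mukai and Namikawa \cite{MN}.

\section{Connected components}

\subsection{Reduction to a building}
Fix a marked lattice $(L_0,\eta)$ of type $1$ and put $\Lambda=L_0[1/p]$. Let $\CB$ be the set of lattices $L$ with $L[1/p]=\Lambda$ and $pL^\vee\subset L\subset L^\vee$, ordered by inclusion. By Springer's theorem, the Witt classes of $V_L$ and of $\bar L=L/pL^\vee$ do not depend on $L$. Both spaces are non-neutral, so every $L\in\CB$ has a type between $1$ and $5$. Each is marked by $\eta$. The sublattices of $L$ in $\CB$ are the preimages $L^W$ of $W^\perp$, for $W\subset\bar L$ totally isotropic.

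The order complex of $\CB$ is the Bruhat--Tits building of $SO(\Lambda\otimes\Q_p)$ \cite{AN}. In particular it is contractible, and the lattices of types $1$ and $2$ form a connected subset. An inclusion $L\subset L'$ gives $M_{L'}\subset M_L$ and hence a bijection of orientations. By contractibility, these bijections identify the orientations of all $L\in\CB$ with one set of two elements, on which $O(\Lambda\otimes\Q_p)$ acts.

A reflection $s_v$ exchanges the two orientations if and only if $v^2$ has odd $p$-adic valuation. To see this, extend $v$ to an orthogonal basis, scale all norms to have valuation $0$ or $1$, and use the lattice spanned by this basis.

\begin{lemma}\label{approx}
Fix an orientation $o$. Every marked and oriented lattice of any type is isomorphic to $(L,\eta,o)$ for some $L\in\CB$.
\end{lemma}

\begin{proof}
Passing to an overlattice, we may assume that the given lattice $L'$ has type $1$. It is then in the genus of $L_0$, and we place it in $\Lambda\otimes\Q$. For each prime $q\neq p$ choose an isometry $g_q$ of $\Lambda\otimes\Q_q$ taking $L'\otimes\Z_q$ to $\Lambda\otimes\Z_q$, with $g_q=1$ for almost all $q$. We may assume that $g_2$ respects the markings, since transvections lift to $2$-adic reflections.

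We are free to compose $g_q$ with reflections in vectors of $\Lambda\otimes\Z_q$ of unit norm, as for $q=2$ these are trivial modulo $2$. Every unit occurs as such a norm. So we can make the $g_q$ rotations, and we can change their spinor norms by arbitrary units. Every positive rational number is the spinor norm of a rotation of $\Lambda\otimes\Q$ \cite[101:8]{OM}. After moving $L'$ by such a rotation, we may thus assume that all $g_q$ have trivial spinor norm. Since $\Lambda\otimes\Q_p$ is isotropic, strong approximation \cite[104:4]{OM} gives a rotation of trivial spinor norm that takes $L'[1/p]$ to $\Lambda$ and respects the markings.

Apply this last step to $\rho L_0$, where $\rho$ is a rotation of spinor norm $p$. This is possible because $p$ is a unit at every $q\neq p$. We obtain an automorphism of $(\Lambda,\eta)$ of spinor norm $p$, and it exchanges the orientations.
\end{proof}

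\subsection{The admissible part of the building}
Let $\CB_\sigma^\circ\subset\CB$ be the set of admissible lattices of type at most $\sigma$. We use the following standard eigenvalue estimate.

\begin{lemma}\label{spectral}
Consider a finite set of points and blocks in which each point lies in $a$ blocks, each block has $b$ points, and two points lie in at most one block. Let $\theta$ be the second largest eigenvalue of the collinearity graph. Let $P$ be a set of points, each of which lies in at most $c$ blocks not contained in $P$. If $b(a-c)>a+\theta$, then any two points of $P$ are joined by a chain of blocks contained in $P$.
\end{lemma}

\begin{proof}
Otherwise there is a real function $\phi\neq0$ with sum zero that is supported on $P$ and constant on each block contained in $P$. Then
\[
b(a-c)\|\phi\|^2\leq\sum_{B}\Bigl(\sum_{x\in B}\phi(x)\Bigr)^2\leq(a+\theta)\|\phi\|^2,
\]
where $B$ runs over all blocks.
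\end{proof}

\begin{proposition}\label{building}
The set $\CB^\circ_\sigma$ is nonempty for all $\sigma$. It is connected if $\sigma\geq3$, and also if $\sigma=2$ and $p\geq5$.
\end{proposition}

\begin{proof}
The vectors of norm $1$ in $L\in\CB$ are $\pm e_1,\dots,\pm e_r$, with the $e_i$ orthonormal. So $r\leq\dim\bar L$. The sublattice $L^W$ is admissible if and only if $W$ lies in no $e_i^\perp$.

\emph{Step 1: Every lattice of type $2$ has an admissible sublattice in $\CB$.}
Here $\dim\bar L=8$. By \S\ref{finite}, the fraction of generators lying in some $e_i^\perp$ is at most $8(p+1)/(p^4+1)<1$. Together with Proposition \ref{tight}, this also shows that $\CB_1^\circ$ is nonempty.

\emph{Step 2: The admissible sublattices of a lattice of type $1$ form a connected set.}
Here $\dim\bar L=10$. Every admissible sublattice contains one of type $5$. Apply Lemma \ref{spectral} with the generators of $\bar L$ as points, the totally isotropic $3$-spaces as blocks, and $P=\{W:L^W\text{ admissible}\}$. A block $W'$ is contained in $P$ if and only if $L^{W'}$ is admissible, because a totally isotropic subspace of $e_i^\perp$ lies in a generator inside $e_i^\perp$. For $W\in P$, the only blocks through $W$ not contained in $P$ are the $W\cap e_i^\perp$. So
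\[
a=[4],\qquad b=p^2+1,\qquad c=10,\qquad\theta=p^2[3]-1 .
\]
The required inequality is $p^5+1>10(p^2+1)$, which holds for $p\geq3$.

\emph{Step 3: $\CB_5^\circ$ is connected.}
Given two admissible lattices, choose overlattices of type $1$ and join them by a path through types $1$ and $2$. By Step 1, consecutive lattices of type $1$ on the path have a common admissible sublattice. Now use Step 2.

\emph{Step 4: Descent from $\sigma$ to $\sigma-1$.}
Let $L$ be admissible of type $\sigma\geq3$. It suffices to show that its proper admissible overlattices form a connected set, since then $L$ can be bypassed in any path in $\CB_\sigma^\circ$. Each of them contains some admissible $L_\ell$. Apply Lemma \ref{spectral} with the isotropic lines of $V_L$ as points, the totally isotropic planes as blocks, and $P=\{\ell:m(\ell)=0\}$. A block $W$ is contained in $P$ if and only if $L_W$ is admissible. Proposition \ref{tight}, applied to $L_\ell$, supplies the constant $c$. With $d=[\sigma-2]$ we have
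\[
a=(p^{\sigma-1}+1)d,\qquad b=p+1,\qquad c=4(p-1)d,\qquad\theta=(p-1)d .
\]
The required inequality is $p^\sigma+1>4(p^2-1)$. It holds unless $p=\sigma=3$.
\end{proof}

\subsection{Characteristic 3}
For $p=3$ and $\sigma=2$ the estimate fails, and we argue with explicit lattices. Take an orthogonal basis $e_1,\dots,e_8,a_1,a_2,b_1,b_2$ with $e_i^2=1$, $a_i^2=2$ and $b_i^2=6$. Put $\alpha_i=e_i-e_{i+1}$ and $c=\frac12\sum e_i$. Let $L_0$ be spanned by $D_8\oplus\langle a_1,a_2,b_1,b_2\rangle$ and
\[
g_1=\tfrac12(a_1+a_2+b_1+b_2),\qquad g_2=c+\tfrac12(a_1+b_1),\qquad g_3=e_8+\tfrac12(a_1+b_2).
\]
This is an integral overlattice of index $8$ and determinant $9$. It is odd, and $V_{L_0}\cong\langle2,2\rangle$ is anisotropic, so it has type $1$. The seven nontrivial cosets have minimal norm at least $3$. So $L_0$ is admissible, with root system $D_8+2A_1$. The vector $2c$ is characteristic.

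We use this $L_0$ to define $\CB$. Let $\mathcal C$ be the connected component of $\CB_2^\circ$ containing $L_0$.

\begin{proposition}\label{three}
Let $p=3$ and fix an orientation $o$. Every marked and oriented admissible lattice of type $1$ is isomorphic to $(L,\eta,o)$ for some $L\in\mathcal C$.
\end{proposition}

\begin{proof}
For $v\in L_0$ with $3\mid v^2$, put $L^v=\{x\in L_0:3\mid(x,v)\}$. This is $L_0$ or an admissible lattice of type $2$, so it lies in $\mathcal C$.

\emph{Step 1: The stabilizer of $\mathcal C$ in $O(\Lambda)$ is transitive on pairs of a marking and an orientation.}
The stabilizer contains $s_v$ for every $v\in L_0$ of norm $2$, $3$ or $6$, since $s_v$ preserves $L_0$ in the first case and $L^v$ in the others. The reflection in $g_3$, which has norm $3$, is trivial modulo $2$ and exchanges the orientations.

Modulo $2$, the nine vectors
\[
a_2,\quad \alpha_1+g_1-a_1,\quad \alpha_2,\ \alpha_3,\ \alpha_4,\ \alpha_5,\ \alpha_6,\quad e_7+e_8,\quad g_2+a_2
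\]
form a chain, and $\alpha_7$ is joined to $\alpha_6$ only. These ten vectors have norm $2$ or $6$, and their diagram is $T_{2,3,7}$. So the stabilizer surjects onto $O^+_{10}(\F_2)$. The vectors $g_2+a_2$ and $g_2+a_2-2c$ have norm $6$, and their classes differ by $w$. The product of their reflections gives a nonzero element of the irreducible module $\Hom(\Gamma,\F_2)$, by \S\ref{mod2}. So the stabilizer surjects onto $\Pi$.

\emph{Step 2: A second lattice in $\mathcal C$.}
Put
\[
t_1=2(e_1+e_2+e_3),\qquad t_2=b_1-b_2,\qquad \delta=\tfrac13(e_1+e_2-2e_3+g_1+a_1+a_2).
\]
Then $\delta^2=2$, $3\delta\in L^{t_1}$ and $3\delta+t_1\in3L_0^\vee$. So $L_1=L^{t_1}+\Z\delta$ is a lattice of type $1$ in $\CB$. It contains $P=D_5\oplus D_5$, where the first summand lies in the span of $e_4,\dots,e_8$ and the second is spanned by $\alpha_1,\alpha_2,\delta,a_1,a_2$. It also contains $T=\langle t_1,t_2\rangle\cong\langle12,12\rangle$, which is orthogonal to $P$. The index of $P\oplus T$ in $L_1$ is $16$.

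The elements of order $2$ in $P^\vee/P$ are represented by $e_4$, $\frac12(a_1+a_2)$ and their sum. Those in $T^\vee/T$ are represented by $t_1/2$, $t_2/2$ and their sum. None of these six vectors lies in $L_0\otimes\Z_2=L_1\otimes\Z_2$. So $L_1$ is glued along an isomorphism $P^\vee/P\cong\frac14T/T$. A vector outside $P\oplus T$ has components of norm at least $1$ and $\frac34$. Thus $L_1$ is admissible and lies in $\mathcal C$.

A root of $L_1$ outside $P$ would be the sum of some $\pm t_i/4$ and a vector of norm $\frac54$ in the dual of one summand $D_5$. Now $v=c-e_8+t_2/2\in L_1$ is the sum of $t_1/4+t_2/2$ and such a vector for the first summand. For the first summand, the root would have the glue class of $\pm v$ but a different class in $\frac14T/T$. For the second, its product with $v$ would not be an integer. So $P$ is the root lattice of $L_1$, and $L_1\not\cong L_0$.

\emph{Step 3: There are no other admissible lattices of type $1$.}
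An isometry of $L_1$ that is trivial on $T$ is trivial on $P^\vee/P$, so it lies in the Weyl group of $P$. Hence $|O(L_1)|\leq8\cdot1920^2$.

The group $O(L_0)$ lies in $O(D_8)\times O(\langle a_1,a_2\rangle)\times O(\langle b_1,b_2\rangle)$, which has order $2^{14}\,8!$. Each nontrivial element of the four-group generated by $e_8\mapsto-e_8$ and $b_1\leftrightarrow b_2$ moves $g_2$ out of $L_0$. Hence $|O(L_0)|\leq2^{12}\,8!$. Now
\[
\frac1{2^{12}\,8!}+\frac1{8\cdot1920^2}=\frac{11}{2^{19}\cdot525},
\]
and this is the full mass \eqref{mu}, since $F=14256$ for $p=3$. So $\mathcal C$ meets every isometry class of admissible lattices of type $1$, and Step 1 finishes the proof.
\end{proof}

The two lattices correspond to the two Enriques surfaces of Artin invariant $1$ in characteristic $3$ that were found by computer in \cite{Be2}.

\subsection{The connectedness theorem}

\begin{theorem}\label{connected}
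Let $p\geq3$ and $2\leq\sigma\leq5$. Then $Q_{\sigma,k}$ is connected, and $\fE_{\sigma,k}$ has exactly two connected components, exchanged by $\gamma\mapsto-\gamma$.
\end{theorem}

\begin{proof}
Fix an orientation $o$. For $L\in\CB^\circ_\sigma$ let $Z(L)\subset Q_{\sigma,k}$ be the image of the component $o$ of $M^\circ_{L,k}$. It is irreducible, and $Z(L')\subset Z(L)$ whenever $L\subset L'$, by Proposition \ref{torelli}. By Lemma \ref{approx} these sets cover $Q_{\sigma,k}$. So Proposition \ref{building} gives connectedness unless $(p,\sigma)=(3,2)$. In that case, all points of $Q_{1,k}$ lie in one connected component by Proposition \ref{three}. Every irreducible component of $Q_{2,k}$ contains such a point by Proposition \ref{tight}.

By Proposition \ref{flop}, every $\fE^C_{\sigma,k}$ is connected. The component of $\{x^2>0\}$ containing the ample cone is locally constant on $\fE$. So it remains to show that $\fE_\sigma^C$ meets $\fE_\sigma^{C'}$ when $C$ and $C'$ are adjacent along $r^\perp$.

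Choose an admissible lattice $L$ of type $1$. A root system of rank at most $12$ of type ADE has at most $132$ pairs of roots, whereas $w^\perp/w$ has $496$ nonsingular vectors. So there is a marking $\eta'$ for which $\eta'(\bar r)$ is not the class of a root modulo $w$. Take a point $(Y,\gamma)$ of $\fE_1^C$ whose period has the form $(L,\eta',G)$. By \eqref{nodal}, $Y$ has no smooth rational curve of numerical class $\pm\gamma(r)$. Hence $\gamma(C')$ is ample as well.
\end{proof}

\end{document}
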